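\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\title{Local nondeterminism and uniform irregularity\\
of self-similar and multistable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathsf{E}}\newcommand\eps{\varepsilon}
\newcommand\ee{\mathbf{e}}
\newcommand\h{\mathcal{H}_t}
\newcommand\pf[1]{\medskip\noindent{\bf Proof#1}\par\nopagebreak\noindent}
\newcommand\fin{\hfill$\blacksquare$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent Results on the local times and the uniform dimension of random paths usually rest on local nondeterminism, which has been checked one model at a time. We show that this property is often automatic, and often unnecessary. Every self-similar symmetric $\alpha$-stable process with stationary increments and exponent $H<1$ is locally nondeterministic, strongly so if $\alpha\ge1$, and has a jointly continuous local time. Local nondeterminism extends to isotropic fields and to the linear multistable multifractional motion with measurable parameters. For an arbitrary process, we show that smoothness of joint laws at times whose mutual distances are comparable already gives the optimal Fourier decay of occupation measures and, for H\"older paths, the uniform dimension theorem. It follows that the H\"older exponent of a uniformly localisable multistable process is at most its localisability index at all points simultaneously. The method also applies to Weierstrass functions with random phases.
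\end{abstract}

\section{Introduction}

A process $Y$ is {\it $h$-localisable} at $u$ \cite{Fal} when the rescaled increments
\[
t\longmapsto r^{-h}\,\big(Y(u+rt)-Y(u)\big)
\]
converge in finite dimensional distributions, as $r\to0^+$, to a non-zero process $Y'_u$, the {\it local form}. Multifractional Brownian motion is the model case. The multistable processes of \cite{FLV,LGLV1} have stable local forms, and both the exponent $h$ and the stability index $\alpha$ change with $u$. Localisability is a statement about laws, and one wants to know what it implies for individual paths.

Le Gu\'evel and L\'evy V\'ehel \cite{LGLV2} proved that, for fixed $t$, the pointwise H\"older exponent of a multistable process satisfies $\h\le h(t)$ almost surely. They assume a dozen conditions on the kernel, whose role is to make the characteristic function of one normalised increment integrable, uniformly in the scale. They also observe that equality cannot hold at all points at once. For the linear multifractional stable motion, where $\alpha$ is constant, the behaviour at all points was later described in \cite{AH,Bal}.

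The general tool for statements valid at all times, at all levels or for all sets is {\it local nondeterminism}, due to Berman \cite{Ber} and Pitt \cite{Pit}. It says that $Y(t)$ cannot be predicted from $Y(t_1),\dots,Y(t_k)$ with an error much smaller than $\min_j|t-t_j|^H$. For Gaussian processes it yields continuous local times, and the extension \cite{MP} of Kaufman's uniform dimension theorem \cite{Kau}. Nolan \cite{Nol} carried the notion over to stable processes. It has been verified, from explicit kernels, for moving average and harmonizable models \cite{Nol,KS,Xia,DS}; the harmonizable case with $\alpha<1$ remained open until \cite{AX}. These are only a few members of the large class of self-similar stable processes \cite{PT,ST}, and we know of no such result when $\alpha$ varies.

\bigskip

This work makes two contributions.
\begin{enumerate}
\item {\it Self-similarity implies local nondeterminism.} We prove this for all symmetric stable self-similar processes, and isotropic fields, with stationary increments and $H<1$. The constants do not depend on the kernel. The strong form of the property always holds for $\alpha\ge1$, and can fail for $\alpha<1$. Local nondeterminism passes to the multistable processes built on such families, with no regularity of $\alpha$ or $H$. All these processes therefore have jointly continuous local times.

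\item {\it One scale at a time is enough.} For any process, control of the joint law at times whose mutual distances are {\it comparable} gives the Fourier decay, the bounds on occupation measures and the uniform dimension theorem that are classically derived from local nondeterminism. Such configurations are exactly those which the local form describes. We deduce that uniform localisability alone gives $\h\le h(t)$ at all points, for any multistable process. We also obtain the uniform dimension theorem for the planar Weierstrass function with random phases, which is among the open questions of \cite{LLZ}.
\end{enumerate}

The first part uses the elimination by finite differences known from the Darmois--Skitovich theorem \cite{KLR}, together with Marchaud's inequality and Calder\'on's reproducing formula. The second borrows from harmonic analysis the induction on scales of Bourgain and Guth \cite{BG}, and an inequality of the kind used by Gressman, Pierce, Roos and Yung \cite{GPRY}.

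\smallskip

Section \ref{MSP} fixes notation. The theorems and two examples are stated in section \ref{MR}. Section \ref{IR} contains the tools, section \ref{proo} the proofs of all theorems but one, and section \ref{ind} the induction on scales. The conditions (A1), \dots, (A5) are listed in section \ref{Assum}.

\section{Multistable processes}\label{MSP}

\subsection{Poisson sums}

Fix $\alpha_->0$ and a $\sigma$-finite measure space $(E,m)$. Let $(x_i,y_i)$ be a Poisson process on $E\times(0,\infty)$ with intensity $m(dx)\,dy$, marked by independent symmetric signs $\gamma_i$. For $a\in[\alpha_-,2)$ and $f\in L^a(m)$, put
\[
S(a,f)=C_a^{1/a}\sum_i\gamma_i\,y_i^{-1/a}f(x_i),\qquad C_a=\Big(\int_0^\infty x^{-a}\sin x\,dx\Big)^{-1}.
\]
These are the Ferguson--Klass--LePage series of \cite{LGLV1,LGLV2}, where $x_i=V_i$ and $y_i=\Gamma_i/r(V_i)$. Let $\mathcal S_k$ be the set of variables $F=\sum_{j=1}^kS(a_j,f_j)$. For such an $F$,
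\begin{equation}\label{psi}
\psi(F):=-\log\E e^{iF}=\int_E\int_0^\infty\Big(1-\cos\sum_jC_{a_j}^{1/a_j}f_j(x)y^{-1/a_j}\Big)\,dy\,m(dx).
\end{equation}
Since $|\sin|$ is subadditive,
\begin{equation}\label{sub}
\psi(F_1+\dots+F_n)\le n\,\big(\psi(F_1)+\dots+\psi(F_n)\big).
\end{equation}
The variable $F=S(a,f)$ is symmetric $a$-stable, with scale parameter $\|F\|=\psi(F)^{1/a}=\|f\|_{L^a}$. For fixed $a$, the function $\|\cdot\|^q$ is subadditive when $q=\min(1,\alpha_-)$.

\subsection{Fields and diagonal processes}

Let $U\subset\R^N$ be open and $\alpha:U\to[\alpha_-,2)$. We consider a field and its diagonal, the {\it multistable process} $Y$:
\[
X(t,u)=S\big(\alpha(u),f(t,u,\cdot)\big),\quad t\in\R^N,\ u\in U,\qquad Y(t)=X(t,t).
\]
When $X$ does not depend on $u$, we write $X(t)$ and speak of a {\it stable field}. Every symmetric stable field that is continuous in probability has this form \cite[Chapter 13]{ST}.

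We denote by $\mathbf Y$ the $\R^d$-valued process made of $d$ independent copies of $Y$. Statements on paths refer to any jointly measurable version. We fix a unit vector $\ee\in\R^N$, and write $|B|$ for Lebesgue measure and $\dim$ for Hausdorff dimension. The exponent $\h$ is the supremum of the $\gamma$ such that $Y(s)-Y(t)=o(|s-t|^\gamma)$. The {\it occupation measure} $\mu_B$ of a path is the image of Lebesgue measure on $B$, and its density $L(\cdot,B)$, if any, is the {\it local time}. The letters $c,C$ stand for positive constants that may change between formulas; in almost sure statements they may be random.

\section{Main results}\label{MR}

Theorem \ref{one} is proved in section \ref{ind}, and the other theorems in section \ref{proo}.

\subsection{Local nondeterminism and local times}

Condition (A1) says that the fields $X(\cdot,u)$ are jointly self-similar, with exponents $H(u)\le H_+<1$, have jointly stationary increments, and are isotropic if $N\ge2$. Condition (A2) bounds their size from below.

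\begin{theo}\label{lnd}
Assume (A1). For each $k$ there is $c>0$, depending only on $k,N,\alpha_-,H_+$, such that for all $t_j\in\R^N$, $u_j\in U$ and $\xi_j\in\R$,
\[
\psi\Big(\sum_{j=1}^k\xi_jX(t_j,u_j)\Big)\ge c\,\big(|\xi_1|\,\delta^{H(u_1)}\big)^{\alpha(u_1)}\,\psi\big(X(\ee,u_1)\big),
\]
where $\delta=\min\{|t_1|,|t_1-t_2|,\dots,|t_1-t_k|\}$.
\end{theo}

For a stable field this reads
\begin{equation}\label{slnd}
\Big\|\sum_{j=1}^k\xi_jX(t_j)\Big\|\ge c\,|\xi_1|\,\delta^H\,\|X(\ee)\|,
\end{equation}
which is local nondeterminism. The property is called {\it strong} when $c$ does not depend on $k$.

\begin{theo}\label{strong}
If $1\le\alpha<2$, every $\alpha$-stable field satisfying (A1) satisfies (\ref{slnd}) with a constant depending only on $N$ and $H$. If $\alpha<1$, the real harmonizable fractional stable motion is not strongly locally nondeterministic, whatever $H\in(0,1)$.
\end{theo}

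\begin{theo}\label{lt}
Assume (A1) and (A2). Let $T\subset U\setminus\{0\}$ be a compact box on which $Y$ is measurable, and suppose that $H_T=\sup_TH$ satisfies $H_Td<N$. Almost surely, $\mathbf Y$ has a local time $L(x,B)$, jointly continuous in $x\in\R^d$ and in the box $B\subset T$, and
\begin{enumerate}
\item $L(\cdot,B)\in C^\beta(\R^d)$ for every $\beta<\frac12(N/H_T-d)$;
\item for every $\eps>0$, $\ \sup_xL(x,B)\le C\,({\rm diam}\,B)^{N-H_Td-\eps}$ for all boxes $B\subset T$.
\end{enumerate}
\end{theo}

\noindent{\bf Remark:} These are the exponents of fractional Brownian motion. Theorem \ref{lt} applies to every non-zero symmetric stable self-similar process with stationary increments and $H<1$, whether or not its paths are bounded. In Theorem \ref{lnd}, isotropy cannot be dropped: for a sum $X_1(s)+X_2(s')$ of independent copies, the values at the corners of a rectangle are linearly dependent.

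\subsection{Irregularity without local nondeterminism}

Here $Z$ is any measurable $\R^d$-valued process on a compact interval $T$. Condition (A3) asks for decay of the joint characteristic function of increments, only at times whose mutual distances are comparable, and with no control of the constants. Condition (A4) is H\"older continuity of every order less than $H$.

\begin{theo}\label{one}
Assume (A3) with exponent $H$, and let $\eps>0$.
\begin{enumerate}
\item Let $0<s\le1$ and let $\nu$ be a measure on $T$ with $\nu(I)\le|I|^s$ for all intervals $I$. Almost surely, for all intervals $I\subset T$ and all $|\xi|\ge1$,
\[
\Big|\int_Ie^{i\xi\cdot Z(t)}\,\nu(dt)\Big|\le C\,\nu(I)^{1/2}\,|\xi|^{-\frac{s}{2H}+\eps}.
\]
\item If $Hd<1$, then almost surely $Z$ has a local time and, for $1\le q<\infty$, $\|L(\cdot,I)\|_{L^q}\le C_q\,|I|^{1-Hd(1-1/q)-\eps}$ for all intervals $I\subset T$.
\item Almost surely, $\mu_T(B(z,\rho))\le C\rho^{\min(d,1/H)-\eps}$ for all $z\in\R^d$ and $\rho\le1$.
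\item Assume also (A4). Almost surely, $\dim Z^{-1}(F)\le H\dim F+\max(0,1-Hd)$ for all $F\subset\R^d$. If $Hd\ge1$, then almost surely
\[
\dim Z(A)=\frac{\dim A}{H}\quad\mbox{for all }A\subset T.
\]
\end{enumerate}
\end{theo}

\noindent{\bf Remark:} By the first item, the paths are $\rho$-irregular in the sense of \cite{CG} for all $\rho<1/(2H)$. Under (A4), that item and Frostman's lemma show that the image of a fixed compact set is almost surely a Salem set, as in Kahane's theorem for fractional Brownian motion \cite{Kah}. The first item also gives a continuous local time when $Hd<1/2$. We do not know whether (A3) gives continuity when $1/2\le Hd<1$.

\medskip

Condition (A5) is localisability, locally uniformly in the base point, with an exponent $h(u)<1$.

\begin{theo}\label{loc}
Let $N=1$ and let $Y$ be a multistable process, or a centred Gaussian process, satisfying (A5). On every compact interval $T\subset U$, $\mathbf Y$ satisfies (A3) with $H=\max_Th$. Moreover, almost surely, for all $t\in U$, all $\eps>0$ and all small enough $r$,
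\[
{\rm diam}\,Y(A)\ge r^{h(t)+\eps}\quad\mbox{for every Borel set }A\subset[t-r,t+r]\mbox{ with }|A|\ge r.
\]
In particular, almost surely, $\h\le h(t)$ for all $t\in U$.
\end{theo}

No other condition is put on the kernel or on $\alpha$. In the setting of \cite{LGLV2}, Propositions 9 and 10 of that paper show that $X(v,v)-X(v,u)$ is of order $|v-u|$ in probability, so that (A5) need only be checked on the stable processes $X(\cdot,u)$.

\subsection{Example: the linear multistable multifractional motion}

This is the diagonal process with $N=1$, Lebesgue measure $m$ on $\R$, and
\[
f(t,u,x)=|t-x|^{H(u)-1/\alpha(u)}-|x|^{H(u)-1/\alpha(u)}.
\]
The kernel vanishes when $\alpha H=1$, so we exclude that case.

\begin{theo}\label{lmmm}
Let $(\alpha,H)$ be a Borel map from $\R$ to a compact subset of $\{(a,b)\in(0,2)\times(0,1):ab\ne1\}$. Then Theorems \ref{lnd} and \ref{lt} apply to the linear multistable multifractional motion. If $H$ is continuous, then almost surely $\h\le H(t)$ for all $t\ne0$. The same holds for the L\'evy multistable motion, $f(t,u,\cdot)=\mathbf 1_{(-\infty,t]}-\mathbf 1_{(-\infty,0]}$, with $H=1/\alpha$, when $\alpha$ is Borel and $\inf\alpha>1$.
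\end{theo}

\subsection{Example: the Weierstrass function with random phases}

Let $b>1$, $0<H<1$, and let $\vartheta_n$ be independent and uniform on $[0,2\pi]$. Put
\[
W(t)=\sum_{n\ge0}b^{-nH}e^{i(b^nt+\vartheta_n)}\in\mathbb C=\R^2.
\]
Hunt \cite{Hun} computed the dimension of the graph of ${\rm Re}\,W$, and images of fixed sets are studied in \cite{LLZ}. Local nondeterminism can fail here. If $b=2$ and $a=2^{-n}\pi$, then $W(t+a)-W(t)$ is smooth. Thus $W(t+a+\delta)$ is predicted from $W(t),W(t+\delta),W(t+a)$ with an error $O(\delta)$.

\begin{theo}\label{weier}
On every compact interval, $W$ and ${\rm Re}\,W$ satisfy (A3) and (A4). In particular, almost surely:
\begin{enumerate}
\item if $H\ge1/2$, then $\dim W(A)=\dim A/H$ for all $A\subset\R$;
\item $W([0,1])$ is a Salem set, and has interior points if $H<1/4$;
\item every level set of ${\rm Re}\,W$ has dimension at most $1-H$.
\end{enumerate}
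\end{theo}

\section{Intermediate results}\label{IR}

A sum of stable variables with different indices is not stable, but it keeps a weak form of scaling.

\begin{lem}\label{scal}
There are $c,\kappa>0$, depending only on $k$ and $\alpha_-$, such that $\psi(\lambda F)\ge c\lambda^\kappa\psi(F)$ for all $F\in\mathcal S_k$ and $\lambda\ge1$. In particular $\psi(bF)\le c^{-1}\psi(F)$ for $|b|\le1$.
\end{lem}

\pf{}
Fix $x$ in (\ref{psi}) and put $y=e^s$. The argument of the cosine becomes a solution $P(s)$ of
\begin{equation}\label{ode}
\prod_{j=1}^k\Big(\frac d{ds}+\frac1{a_j}\Big)P=0 .
\end{equation}
Let $\Lambda(s)=\max_{0\le i<k}|P^{(i)}(s)|$. By Gronwall's lemma, $\Lambda(s')\le e^{B|s-s'|}\Lambda(s)$ with $B=B(k,\alpha_-)$. We claim that, with constants depending only on $k$ and $\alpha_-$,
\begin{equation}\label{comp}
\int_s^{s+1}\big(1-\cos P(v)\big)\,dv\asymp\min\big(1,\Lambda(s)^2\big).
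\end{equation}
The upper bound is clear. For the lower bound, take $s=0$ and write $P=\Lambda Q$ with $\Lambda=\Lambda(0)>0$. The solutions $Q$ so normalised, of all equations (\ref{ode}) with $a_j\in[\alpha_-,2]$, form a compact subset of $C^2([0,1])$. None of them is constant. Hence there is $\eta>0$ such that each $Q$ satisfies $\eta\le|Q'|\le1/\eta$ on some subinterval of length $\eta$. The image of that subinterval contains an interval $J$ of length $\eta^2$, and
\[
\int_0^1(1-\cos\Lambda Q)\ge\eta\int_J(1-\cos\Lambda v)\,dv\ge\eta^3\Big(1-\frac{|\sin(\Lambda\eta^2/2)|}{\Lambda\eta^2/2}\Big)\ge c\min(1,\Lambda^2).
\]
This proves (\ref{comp}). Apply it to $\lambda P$ and integrate against $e^s\,ds$:
\[
\int_\R(1-\cos\lambda P(s))\,e^s\,ds\asymp G(\lambda):=\int_\R\min\big(1,\lambda^2\Lambda(s)^2\big)\,e^s\,ds .
\]
With $v=B^{-1}\log\lambda$ we have $\lambda\Lambda(s+v)\ge\Lambda(s)$, so $G(\lambda)\ge e^vG(1)=\lambda^{1/B}G(1)$. It remains to integrate in $x$.
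\fin

\begin{prop}\label{single}
A stable field satisfying (A1) satisfies (\ref{slnd}), with $c$ depending only on $k,N,\alpha_-,H_+$.
\end{prop}

\pf{}
Let $F=\sum_j\xi_jX(t_j)$, and assume $\delta>0$. Write $\Delta_hX(t)=X(t+h)-X(t)$. By (A1), for $n\ge1$ the number $\|\Delta_{h_1}\cdots\Delta_{h_n}X(t)\|$ does not depend on $t$, which we omit. It is unchanged by a common rotation of the $h_i$, and is multiplied by $r^H$ when they are all multiplied by $r>0$. One more difference multiplies it by at most $2^{1/q}$, where $q=\min(1,\alpha_-)$.

\smallskip
{\it Step 1: elimination.} Let $\tau_1,\dots,\tau_k$ be the points $0,t_2,\dots,t_k$, and put
\[
F(v,r)=\sum_j\xi_j\big(X(v+rt_j)-X(v)\big),\qquad\mbox{so that}\quad\|F(v,r)\|=r^H\|F\|.
\]
This is $\xi_1X(v+rt_1)$ plus $k$ terms, the $l$-th of which depends only on $v+r\tau_l$. The difference operator in the variable $(v,r)$ with step $s_l(-\tau_l,1)$ annihilates the $l$-th term. These operators commute. Applying all of them at $(0,1)$, with $|s_l|\le1/(2k)$, gives
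\begin{equation}\label{elim}
\xi_1\prod_{l=1}^k\Delta_{s_l(t_1-\tau_l)}\,X(t_1)=\sum_{V\subset\{1,\dots,k\}}(-1)^{k-\#V}F\Big(-\sum_{l\in V}s_l\tau_l,\ 1+\sum_{l\in V}s_l\Big).
\end{equation}
The right side has scale parameter at most $C\|F\|$. Let $e_l=(t_1-\tau_l)/|t_1-\tau_l|$, $A\ge1$ and $|\sigma_l|\le A$. Choosing $s_l=\sigma_l\delta/(2kA|t_1-\tau_l|)$, we get, for every rotation $Q$,
\begin{equation}\label{mixed}
|\xi_1|\,\delta^H\,\Big\|\prod_{l=1}^k\Delta_{\sigma_lQe_l}\,X\Big\|\le CA\,\|F\| .
\end{equation}

{\it Step 2: reduction to one direction.} We show that
\begin{equation}\label{pure}
|\xi_1|\,\delta^H\,\|\Delta_\ee^{k^N}X\|\le C\|F\| .
\end{equation}
For $N=1$ this is (\ref{mixed}). Let $N\ge2$. If $Q_1,\dots,Q_N$ are independent uniform rotations, then for each $\mathbf l=(l_1,\dots,l_N)$ the law of $\det(Q_1e_{l_1},\dots,Q_Ne_{l_N})$ depends only on $N$ and has no atom at $0$. So we can fix the $Q_i$ in such a way that all $k^N$ determinants exceed $c(k,N)$ in absolute value. For each $\mathbf l$ we then have $\ee=\sum_i\sigma_i^{\mathbf l}Q_ie_{l_i}$ with $|\sigma_i^{\mathbf l}|\le A(k,N)$, and hence
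\[
\Delta_\ee=\sum_{i=1}^NT_i^{\mathbf l}\,\Delta_{\sigma_i^{\mathbf l}Q_ie_{l_i}},
\]
where the $T_i^{\mathbf l}$ are translations. Multiply these $k^N$ identities and expand. A term of the expansion is a choice of one index $i(\mathbf l)$ for each $\mathbf l$. For some $i$, the set $\{l_i:i(\mathbf l)=i\}$ is all of $\{1,\dots,k\}$. Indeed, otherwise we could pick a missing value $l_i^*$ for each $i$, and no index could be chosen for $\mathbf l^*$. Thus each term contains a factor of the form appearing in (\ref{mixed}), and (\ref{pure}) follows.

\smallskip
{\it Step 3: lowering the order.} Since $\Delta_{2\ee}=\Delta_\ee(2+\Delta_\ee)$,
\begin{equation}\label{march}
\Delta_{2\ee}^n=2^n\Delta_\ee^n+\sum_{i=1}^n\binom ni2^{n-i}\Delta_\ee^{n+i}.
\end{equation}
Put $D_n=\|\Delta^n_\ee X\|$. As $\|\Delta_{2\ee}^nX\|=2^HD_n$, we obtain $(2^{nq}-2^{Hq})D_n^q\le CD_{n+1}^q$. Because $H\le H_+<1\le n$, this gives $D_{n+1}\ge cD_n$. Therefore $D_{k^N}\ge cD_1=c\|X(\ee)\|$, and (\ref{pure}) is the desired bound.
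\fin

\begin{lem}\label{indep}
Let $Z$ be a non-zero real process on $\R$, self-similar with exponent $H\in(0,1)$ and with stationary increments. Its values at distinct non-zero times are linearly independent.
\end{lem}

\pf{}
Suppose that $\sum_{j\le k}\xi_jZ(t_j)=0$ almost surely, with $\xi_1\ne0$. Then every $F(v,r)$, defined from $Z$ as above, vanishes almost surely. By (\ref{elim}), $\Delta_h^kZ(t_1)=0$ for small $h>0$, and by invariance $\Delta_1^kZ(t)=0$ for each $t$. If $\Delta_1^{n+1}Z=0$ with $n\ge1$, then $\Delta_2^nZ(0)=2^n\Delta_1^nZ(0)$ by (\ref{march}). This variable also has the law of $2^H\Delta_1^nZ(0)$, so it vanishes. By descending induction $Z(1)=0$, and $Z$ is the zero process.
\fin

In the next lemma, $\sum^*$ runs over $p$-tuples of pairwise distinct indices.

\begin{lem}\label{alg}
Let $p$ be even and let $(a_i)$ be a family of at most $K$ real numbers. With $C_p$ depending only on $p$,
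\begin{align}
\Big(\sum a_i\Big)^p&\le2\sum\nolimits^*a_{i_1}\cdots a_{i_p}+C_p\Big(\sum a_i^2\Big)^{p/2},\label{sq}\\
\Big(\sum a_i\Big)^p&\le(2K)^p\sum\nolimits^*a_{i_1}\cdots a_{i_p}+(2p)^p\sum a_i^p\qquad\mbox{if all }a_i\ge0.\label{bn}
\end{align}
\end{lem}

\pf{}
Let $s_n=\sum a_i^n$. By Newton's identities, $\sum^*a_{i_1}\cdots a_{i_p}-s_1^p$ is a fixed linear combination of products $s_1^js_{n_1}\cdots s_{n_l}$ with $j\le p-2$, $n_i\ge2$ and $j+\sum n_i=p$. Such a product is at most $|s_1|^js_2^{(p-j)/2}$ in absolute value. By Young's inequality the combination is at most $\frac12(s_1^p+C_ps_2^{p/2})$ in absolute value, which gives (\ref{sq}).

If the $a_i$ are non-negative, either $p$ of them are at least $s_1/(2K)$, or the $p-1$ largest add up to at least $s_1/2$. This gives (\ref{bn}).
\fin

\section{Proofs and technical results}\label{proo}

\pf{ of Theorem \ref{lnd}}
Let $F=\sum_j\xi_jX(t_j,u_j)$, assume $\delta>0$, and keep the notation $\tau_l,e_l$ of Proposition \ref{single}. The terms of $F$ now scale with different exponents, and we replace (\ref{elim}) by a count of dimensions. Put $\ell=2k$ and $s_l=\delta(2\ell)^{-l}/|t_1-\tau_l|$. For $n\in\{0,\dots,\ell-1\}^k$, let
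\[
v_n=-\sum_ln_ls_l\tau_l,\qquad r_n=1+\sum_ln_ls_l\in[1,3/2],
\]
\[
F_n=\sum_j\xi_jr_n^{-H(u_j)}\big(X(v_n+r_nt_j,u_j)-X(v_n,u_j)\big).
\]
By (A1), each $F_n$ has the law of $F$. The point $v_n+r_n\tau_l$ does not depend on $n_l$. So, as $n$ varies, the variables $X(v_n+r_nt_j,u_j)$, $j\ge2$, and $X(v_n,u_j)$, $j\ge1$, span a space of dimension at most $(2k-1)\ell^{k-1}<\ell^k$. Hence there are real numbers $b_n$, with $\max|b_n|=1$, for which their contributions cancel:
\[
G:=\sum_nb_nF_n=\xi_1\sum_nb_nr_n^{-H(u_1)}X(p_n,u_1),\qquad p_n=t_1+\delta\sum_ln_l(2\ell)^{-l}e_l .
\]
By (\ref{sub}) and Lemma \ref{scal}, $\psi(G)\le C\psi(F)$.

Since $(\ell-1)\sum_{l\ge1}(2\ell)^{-l}<1/2$, we have $|p_n|\ge\delta/2$. Looking at the first index where $n$ and $n'$ differ, we also get $|p_n-p_{n'}|\ge\frac12\delta(2\ell)^{-k}$. Apply Proposition \ref{single} to the stable field $X(\cdot,u_1)$ and the $\ell^k$ points $p_n$, singling out one for which $|b_n|=1$. This gives $\|G\|\ge c|\xi_1|\delta^{H(u_1)}\|X(\ee,u_1)\|$. Raising to the power $\alpha(u_1)$ ends the proof.
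\fin

\pf{ of Theorem \ref{strong}}
Let $\alpha\ge1$, and view $X$ as a continuous map into the Banach space $L^\alpha(m)$. For a real measure $\nu$ with total mass zero and finite first moment, put $[\nu]=\|\int X\,d\nu\|$. This seminorm is invariant under translations and rotations. If $\nu_r$ is the image of $\nu$ under $t\mapsto rt$, then $[\nu_r]=r^H[\nu]$. Also $[\phi*\nu]\le\|\phi\|_{L^1}[\nu]$ for real Schwartz functions $\phi$.

Since $X(0)=0$, we may add a mass at $0$ to $\sum\xi_j\delta_{t_j}$ to make its total mass zero. After a translation and a normalisation, we must prove $[\mu]\ge c\|X(\ee)\|$ for compactly supported $\mu$ of mass zero that coincide with $\delta_0$ on the open unit ball. Averaging over $SO(N)$ does not increase $[\mu]$, so we take $\mu$ invariant under this group.

Fix a smooth radial $\chi$ supported in the open unit ball, with $\chi(0)=1$. For $\omega\ne0$ let
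\[
z(\omega)=|\omega|^N\int_0^\infty\hat\chi(r\omega)\hat\mu(r\omega)\,r^{N-1}dr .
\]
This function is homogeneous of degree $0$, and its integral over the unit sphere is $\int\hat\chi\hat\mu=(2\pi)^N$. It is constant if $N\ge2$, and takes two conjugate values if $N=1$. In both cases it is locally constant and $|z|\ge c$.

Let $g$ be a real Schwartz function with $\hat g$ supported in $\{1/2\le|\omega|\le2\}$. Define real functions $\phi^r$ by $\widehat{\phi^r}(\omega)=\hat g(\omega)|\omega|^N\hat\chi(r\omega)/z(\omega)$. Taking Fourier transforms, we see that
\[
g=\int_0^\infty\phi^r*\mu_r\ r^{N-1}dr .
\]
Moreover $\int(1+|t|)|\phi^r(t)|\,dt\le C_g(1+r)^{-N-2}$, where $C_g$ is a fixed Schwartz seminorm of $g$, independent of $\mu$. Therefore $[g]\le CC_g[\mu]$.

Now take a real radial Schwartz function $\theta$ with $\hat\theta=1$ for $|\omega|\le1$ and $\hat\theta=0$ for $|\omega|\ge2$. Regard it as a measure, and put $g=\theta-\theta_2$ and $\nu=\delta_\ee-\delta_0$. The measure $g_r*\nu$ is the dilate by $r$ of $g(\cdot-\ee/r)-g$. This last function has seminorm $[\cdot]$ at most $2[g]$, and its Schwartz seminorms are $O(1/r)$ for $r\ge1$. So
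\[
[g_r*\nu]\le Cr^H\min(1,1/r)\,[\mu].
\]
Sum over $r=2^j$, $j\in\mathbb Z$. The series $\sum_jg_{2^j}*\nu$ telescopes. We have $[\theta_r*\nu-\nu]\to0$ as $r\to0$, and $[\theta_r*\nu]=O(r^{H-1})$ as $r\to\infty$. Thus $\|X(\ee)\|=[\nu]\le C[\mu]$.

\smallskip
Let now $\alpha<1$. The harmonizable motion satisfies (A1), and
\[
\Big\|\sum\xi_jX(t_j)\Big\|^\alpha=C\int_\R\Big|\sum\xi_j(e^{i\omega t_j}-1)\Big|^\alpha|\omega|^{-1-\alpha H}d\omega .
\]
For even $n$, put $G_n=\sum_{|j|<n}(-1)^j(1-|j|/n)X(n+j)$. The coefficient of $X(n)$ is $1$, and $\delta=1$. We have
\[
\|G_n\|^\alpha=C\int_\R P_n(\omega)^\alpha|\omega|^{-1-\alpha H}d\omega,\qquad P_n(\omega)=\frac{\sin^2(n\omega/2)}{n\cos^2(\omega/2)} .
\]
The shifted Fej\'er kernel $P_n$ tends to $0$ almost everywhere. On $[-1,1]$ it is at most $C|\omega|$, and dominated convergence applies. The rest of the integral is at most $C\int_0^{2\pi}P_n^\alpha$, which tends to $0$ because $\int_0^{2\pi}P_n=2\pi$ and $\alpha<1$. So $\|G_n\|\to0$.
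\fin

\pf{ of Theorem \ref{lt}}
We follow Berman's Fourier method. Write $H=H_T$. Fix an even $p$ and $\beta\ge0$ with $H(d+2\beta)<N$. For $t_1,\dots,t_p\in T$ with distinct non-zero mutual distances, define $\Psi$ by
\[
\E\exp\Big(i\sum\xi_j\cdot\mathbf Y(t_j)\Big)=e^{-\Psi(\xi)},\qquad\xi_j\in\R^d,\quad\sum\xi_j=0 .
\]
On this subspace we use the measure $d\xi=d\xi_2\cdots d\xi_p$, which is invariant under permutations.

Label the points in the order in which Prim's algorithm adds them to their minimal spanning tree. The edge lengths of the tree are then $\rho_j=\min_{i<j}|t_j-t_i|$, $j\ge2$. Let $\delta_j$ be the distance from $t_j$ to its nearest neighbour; the corresponding edge belongs to the tree.

Let $R\ge1$. Since $T$ stays away from $0$, Theorem \ref{lnd} and (A2) show that $|\xi_j|\le CR^{1/\alpha_-}\delta_j^{-H}$ on $\{\Psi\le R\}$. Suppose two points $\xi,\xi'$ of this set have the same coordinates of index larger than $j$. By (\ref{sub}), $\Psi(\xi-\xi')\le4R$, and Theorem \ref{lnd} applied to $t_1,\dots,t_j$ gives $|\xi_j-\xi'_j|\le CR^{1/\alpha_-}\rho_j^{-H}$. By Fubini's theorem, $\{\Psi\le R\}$ has measure at most $C\prod_{j\ge2}(R^{1/\alpha_-}\rho_j^{-H})^d$. Summing over the sets $\{R-1\le\Psi<R\}$ yields
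\[
\int\prod_j|\xi_j|^\beta e^{-\Psi(\xi)}d\xi\le C\prod_{j\ge1}\delta_j^{-H\beta}\prod_{j\ge2}\rho_j^{-Hd}=C\prod_{j\ge2}\rho_j^{-H(d+n_j\beta)},
\]
where $n_j\in\{0,1,2\}$ and $\sum n_j=p$. For a Borel set $B\subset T$ and $0\le a<N$, we have $\sup_s\int_B|t-s|^{-a}dt\le C|B|^{1-a/N}$. Sum over the finitely many labelled trees and choices of $(n_j)$, and integrate out one leaf at a time. We get
\begin{equation}\label{tree}
\int_{B^p}\int\prod_j|\xi_j|^\beta e^{-\Psi(\xi)}\,d\xi\,dt\le C|B|^{p\zeta},\qquad\zeta=1-\frac{H(d+\beta)}N>0 .
\end{equation}

Let $(g_n)_{n\ge0}$ be the real kernels of a Littlewood--Paley decomposition on $\R^d$. Then
\[
\E\int(g_n*\mu_B)^p\,dx\le C\int_{B^p}\int\prod_j|\hat g_n(\xi_j)|\,e^{-\Psi(\xi)}\,d\xi\,dt\le C2^{-n\beta p}|B|^{p\zeta}.
\]
Here we used $|\hat g_n(\xi)|\le C(2^{-n}|\xi|)^\beta$ for $n\ge1$, and (\ref{tree}) with $\beta=0$ for $n=0$. So, for $d/p<\beta'<\beta$, the norm of $\mu_B$ in the separable Besov space $B^{\beta'}_{p,p}$ has $p$-th moment at most $C|B|^{p\zeta}$. This space embeds in the H\"older--Zygmund space of order $\beta'-d/p$.

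For two boxes, $|B\triangle B'|$ is at most a constant times the distance between their corners. If $p$ is large, Kolmogorov's criterion gives a modification of $B\mapsto\mu_B$ that is continuous with values in $B^{\beta'}_{p,p}$. It agrees with $\mu_B$ for all boxes at once, because $B\mapsto\mu_B$ is continuous in total variation. This proves joint continuity and the first item.

For the second item, take $\beta$ small and $p$ large, and apply the Borel--Cantelli lemma to $\sup_xL(x,B)$ over the dyadic sub-boxes of $T$. Any box is covered by a bounded number of these, of comparable diameter.
\fin

\pf{ of Theorem \ref{loc}}
We first record two consequences of (A5). Since $h$ is H\"older continuous, $r_n^{h(u'_n)-h(u_n)}\to1$ whenever $u_n'-u_n=O(r_n)$. Applying (A5) with base points $u+r_nv$, and with scales $\lambda r_n$, shows that $Y'_u$ has stationary increments and is $h(u)$-self-similar.

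Next, let $\tau^n\to\tau$. By (A5) at the base points $u_n'=u_n+r_n\tau$, the increment $Y(u_n+r_n\tau^n)-Y(u'_n)$ is of order $(r_n|\tau^n-\tau|)^{h(u_n')}=o(r_n^{h(u_n)})$ in probability. So the convergence in (A5) persists along converging sequences of times.

Fix $k$ and $K$. We claim that there are $c,r_0>0$ such that
\begin{equation}\label{nondeg}
\psi\Big(r^{-h(t_1)}\sum_{j=1}^k\xi_jY(t_j)\Big)\ge c
\end{equation}
whenever $r\le r_0$, $t_j\in T$, $r/K\le|t_i-t_j|\le r$ for $i\ne j$, $\sum\xi_j=0$ and $\max|\xi_j|=1$. Otherwise there is a sequence of such data along which $r\to0$ and the left side tends to $0$. Along a subsequence, $t_1$ converges to some $u$, the $(t_j-t_1)/r$ converge to distinct numbers $\tau_j$ with $\tau_1=0$, and the coefficients converge to numbers $\xi_j$, not all zero for $j\ge2$. The variable in (\ref{nondeg}) then converges in law to $G=\sum_{j\ge2}\xi_jY'_u(\tau_j)$. By Lemma \ref{scal}, $\E e^{ibG}=1$ for all $|b|\le1$. So $G=0$, contrary to Lemma \ref{indep}.

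For general coefficients with sum zero, put $\lambda=r^{h(t_1)}\max|\xi_j|$. If $\lambda\ge1$, then (\ref{nondeg}) and Lemma \ref{scal} give $\psi(\sum\xi_jY(t_j))\ge c\lambda^\kappa$. Since $r^{h(t_1)}\ge r^H$ for $r\le1$, this is the decay required in (A3). For $\mathbf Y$, apply it to the component with the largest coefficient. Finally, $Y$ is continuous in probability, so $\psi(Y(t))$ is bounded on $T$. As $Y(t)$ is $\alpha(t)$-stable, $\sup_T\E|Y(t)|^\eta<\infty$ for $\eta<\alpha_-$. This proves (A3). For a Gaussian process the proof is the same, with $\psi(F)=\frac12\E F^2$.

Now use the second item of Theorem \ref{one} with $d=1$ and $q=2$. If $I=[t-r,t+r]\subset T$, $A\subset I$ and $|A|\ge r$, the Cauchy--Schwarz inequality gives
\[
r\le\|L(\cdot,I)\|_{L^2}\,\big({\rm diam}\,Y(A)\big)^{1/2}\le Cr^{1-H/2-\eps}\big({\rm diam}\,Y(A)\big)^{1/2}.
\]
Almost surely this holds for all rational $\eps>0$ and all $T$ with rational endpoints. The continuity of $h$ gives the result.
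\fin

\pf{ of Theorem \ref{lmmm}}
The change of variables $x'=(x-v)/r$, $y'=ry$ preserves $dx\,dy$ and does not depend on $u$. For both kernels,
\[
y^{-1/\alpha(u)}\big(f(v+rt,u,x)-f(v,u,x)\big)=r^{H(u)}\,(y')^{-1/\alpha(u)}f(t,u,x').
\]
With (\ref{psi}), this gives (A1). For the L\'evy motion, $\psi(X(1,u))=1$. For the linear motion, $\psi(X(1,u))$ is a positive function of $(\alpha(u),H(u))$, lower semicontinuous by Fatou's lemma. So (A2) holds. The series defining $Y$, set to $0$ where it diverges, is jointly measurable. For an interval $B\subset T$ we have $|B|\le{\rm diam}\,Y(B)\,\sup_xL(x,B)$, so Theorem \ref{lt} gives ${\rm diam}\,Y(B)\ge c|B|^{H_T+\eps}$. We conclude as in the previous proof.
\fin

\pf{ of Theorem \ref{weier}}
Condition (A4) is classical, and $W$ is bounded. It suffices to check (A3) for $W$. Write the times as $t_1+r\tau_j$, and the coefficients as $\lambda\xi_j$ with $\xi_j\in\mathbb C$ and $\max|\xi_j|=1$. The characteristic function in (A3) equals
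\[
\prod_{n\ge0}J_0\big(\lambda b^{-nH}|Q(rb^n)|\big),\qquad Q(\omega)=\sum_j\bar\xi_je^{i\omega\tau_j},
\]
where the Bessel function satisfies $|J_0(x)|\le\min(1,x^{-1/2})$. Choose $n_0$ such that $\omega_0=rb^{n_0}\in[1/b,1]$.

For fixed $k$ and $K$, the data $(\xi,\tau,\omega_0)$ range over a compact set. Each $Q$ is a non-zero entire function, so it vanishes at only finitely many of the points $\omega_0b^{-l}$, $l\ge0$. By compactness there are $l_0$ and $c>0$ such that, for all data, $|Q(\omega_0b^{-l})|\ge c$ for at least $2M$ values of $l\le l_0$. If $r$ is small, then $n_0\ge l_0$. Since $b^{-nH}\ge r^H$ for $n\le n_0$, the product is at most $\min(1,(c\lambda r^H)^{-M})$ in absolute value.

The three items now follow from Theorem \ref{one} and the remark after it. For interior points, note that a continuous local time is positive on some open set, which lies in the compact set $W([0,1])$.
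\fin

\section{Proof of Theorem \ref{one}}\label{ind}

We may take $T=[0,1]$. Throughout, $p$ is even. An interval $J$ of length $r$ is cut into $K$ consecutive intervals $J_1,\dots,J_K$ of equal length. Points lying in distinct $J_i$ whose indices have the same parity are at a distance between $r/K$ and $r$, so (A3) applies to them. The key point is that the constants in the last terms of (\ref{sq}) and (\ref{bn}) do not depend on $K$. We can therefore choose $K$ after $p$.

\begin{lem}\label{four}
Let $\nu$ be as in Theorem \ref{one}, $0<\eps<1$, $|\xi|\ge1$ and $\rho=|\xi|^{-1/H}$. For every interval $I$, with $C$ independent of $\xi$ and $I$,
\[
\Big\|\int_Ie^{i\xi\cdot Z}\,d\nu\Big\|_{L^p(\Omega)}\le C\rho^{s/2-\eps}\big(\nu(I)+\rho^s\big)^{1/2}.
\]
\end{lem}

\pf{}
Let $\Theta$ be uniform on $[0,2\pi]$ and independent of $Z$, and put
\[
a(J)=\int_{J\cap I}\cos(\xi\cdot Z(t)+\Theta)\,\nu(dt).
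\]
The norm to be estimated is a constant multiple of $\|a([0,1])\|_p$.

Let $J$ have length $r\in[\rho^{1-\eps},r_0]$, and let $i_1,\dots,i_p$ be distinct and of the same parity. When we expand the cosines in $\prod_ja(J_{i_j})$ and average over $\Theta$, only terms with frequencies $\xi_j=\pm\xi$ of sum zero remain. By (A3), with $M\ge2p/(\eps H)$,
\[
\Big|\E\prod_ja(J_{i_j})\Big|\le C(r^H|\xi|)^{-M}\le C\rho^{2p}.
\]
Apply (\ref{sq}) to each parity class, take expectations and use Minkowski's inequality. We obtain
\begin{equation}\label{dec}
\|a(J)\|_p^2\le A_p\sum_{i=1}^K\|a(J_i)\|_p^2+C\rho^4,
\end{equation}
where $A_p$ depends only on $p$. Fix $K\ge2$ with $K^\eps\ge A_p$. This determines $C$ and $r_0$.

Let $\Sigma_n$ be the sum of $\|a(J)\|_p^2$ over the $K$-adic intervals of length $K^{-n}$. Let $n_0$ and $n_1$ be the least non-negative integers with $K^{-n_0}\le r_0$ and $K^{-n_1}<\rho^{1-\eps}$. If $n_1\le n_0$, then $\rho$ is bounded below and there is nothing to prove. Otherwise (\ref{dec}) gives $\Sigma_n\le K^\eps\Sigma_{n+1}+C\rho^3$ for $n_0\le n<n_1$. At the last scale,
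\[
\Sigma_{n_1}\le\sum_J\nu(J\cap I)^2\le\nu(I)\rho^{s-\eps}.
\]
Since $K^{n_1}\le K/\rho$, we get $\Sigma_{n_0}\le C\rho^{-\eps}(\nu(I)\rho^{s-\eps}+\rho^3)$. Finally $\|a([0,1])\|_p^2\le K^{n_0}\Sigma_{n_0}$.
\fin

For $0<\rho\le1$, let $w_J(z)=\rho^{-d}\mu_J(B(z,\rho))$ and
\[
V(r)=\sup_{|J|=r}\E\int_{\R^d}w_J(z)^p\,dz,\qquad\tau=p-Hd(p-1).
\]

\begin{lem}\label{occ}
If $Hd<1$, then $V(r)\le Cr^\tau$ for all $r\le1$. If $Hd\ge1$, then $V(1)\le C\rho^{(\tau-2)/H}$. The constants do not depend on $\rho$.
\end{lem}

\pf{}
Since $w_J\le\rho^{-d}|J|$ and $\int w_J=C|J|$,
\begin{equation}\label{triv}
V(r)\le Cr^p\rho^{-d(p-1)}=Cr^\tau(r^H/\rho)^{d(p-1)}.
\end{equation}
Let $|J|=r\le r_0$, and let $t_j\in J_{i_j}$ with distinct indices of the same parity. By (A3) and Fourier inversion, the vector $(Z(t_j)-Z(t_1))_{2\le j\le p}$ has a density bounded by $Cr^{-Hd(p-1)}$. The balls $B(Z(t_j),\rho)$ have an intersection of measure at most $C\rho^d$, which is empty unless $|Z(t_j)-Z(t_1)|\le2\rho$ for all $j$. Therefore
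\[
\E\int\prod_jw_{J_{i_j}}(z)\,dz\le C\rho^{-dp}\,r^p\,\rho^d\,(\rho r^{-H})^{d(p-1)}=Cr^\tau .
\]
Applying (\ref{bn}) to each parity class, we find that for $r\le r_0$,
\begin{equation}\label{rec}
V(r)\le(4p)^pK\,V(r/K)+Cr^\tau .
\end{equation}

If $Hd<1$, then $\tau>1$, and we choose $K$ with $(4p)^pK^{1-\tau}\le1/2$. The function $v(r)=V(r)/r^\tau$ satisfies $v(r)\le\frac12v(r/K)+C$, and it is bounded by (\ref{triv}). So $v\le2C$ on $(0,r_0]$.

If $Hd\ge1$, then $\tau\le1$, and we choose $K=(4p)^p$. The function $v(r)=V(r)/r^2$ satisfies $v(r)\le v(r/K)+Cr^{\tau-2}$. Iterate from $r_0$ until $r\le\rho^{1/H}$, where (\ref{triv}) gives $v(r)\le Cr^{\tau-2}$. Summing the geometric series, we get $v(r_0)\le C\rho^{(\tau-2)/H}$.

In both cases, longer intervals are covered by a bounded number of intervals of length $r_0$.
\fin

\pf{ of Theorem \ref{one}}
{\it First item.} Put $\rho_n=2^{-n/H}$, and let $\eta$ be as in (A3). Consider the intervals with endpoints in $\rho_n\mathbb Z\cap[0,1]$, and a $\rho_n^{1/\eta}$-net of $\{2^n\le|\xi|\le2^{n+1}\}$. There are $2^{O(n)}$ such pairs $(I,\xi)$. By Lemma \ref{four} with $p$ large and the Borel--Cantelli lemma, almost surely, for all $n$ and all these pairs,
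\[
\Big|\int_Ie^{i\xi\cdot Z}d\nu\Big|\le C\rho_n^{s/2-2\eps}\big(\nu(I)+\rho_n^s\big)^{1/2}.
\]
Shrinking an arbitrary interval to the grid changes the integral by at most $2\rho_n^s$. Moving $\xi$ to the net changes it by at most $2\rho_n\int|Z|^\eta d\nu$, and this integral is almost surely finite. So the bound holds for all $I$ and all $\xi$ in the annulus. It gives the claim when $\nu(I)\ge\rho_n^s$, since $\eps$ is arbitrary. When $\nu(I)<\rho_n^s$, the trivial bound $\nu(I)\le\nu(I)^{1/2}\rho_n^{s/2}$ is enough.

\smallskip
{\it Second item.} Let $\rho\to0$ in Lemma \ref{occ}. By Fatou's lemma and weak compactness in $L^p$, the measure $\mu_I$ has a density, with $\E\|L(\cdot,I)\|_{L^p}^p\le C|I|^\tau$. The Borel--Cantelli lemma gives $\|L(\cdot,I)\|_{L^p}^p\le C|I|^{\tau-2}$ for all dyadic intervals. Covering an interval by two dyadic ones of comparable length, we get $\|L(\cdot,I)\|_{L^p}\le C|I|^{1-Hd-2/p}$ for all $I$. Interpolate with $\|L(\cdot,I)\|_{L^1}=|I|$ and take $p$ large.

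\smallskip
{\it Third item.} If $Hd<1$, use the second item with $q$ large and H\"older's inequality. Let $Hd\ge1$. On $B(z,\rho/2)$ we have $w_T\ge\rho^{-d}\mu_T(B(z,\rho/2))$. So Lemma \ref{occ} gives
\[
\E\sup_z\mu_T\big(B(z,\rho/2)\big)^p\le C\rho^{d(p-1)}V(1)\le C\rho^{(p-2)/H}.
\]
Take $p$ large and apply the Borel--Cantelli lemma along $\rho=2^{-n}$.

\smallskip
{\it Fourth item.} Let $H'<H$, and cut $T$ into equal intervals of length comparable to $\rho^{1/H'}$. By (A4), each one that meets $Z^{-1}(B(z,\rho))$ is contained in $Z^{-1}(B(z,C\rho))$. By the third item there are at most $C\rho^{\min(d,1/H)-\eps-1/H'}$ of them, for all $z$ and all small $\rho$. Applying this to each ball of a cover of $F$ gives
\[
\dim Z^{-1}(F)\le1+H'\big(\dim F-\min(d,1/H)+\eps\big).
\]
Let $H'\to H$ and $\eps\to0$ along sequences. When $Hd\ge1$, the choice $F=Z(A)$ gives $\dim A\le H\dim Z(A)$. The reverse inequality holds for any map satisfying (A4).
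\fin

\section{Assumptions}\label{Assum}

Conditions (A1) and (A2) concern the field $X$, (A3) and (A4) a general process $Z$, and (A5) the process $Y$.

\begin{itemize}
\item (A1) There are $H_+<1$ and $H:U\to(0,H_+]$ such that, for all $v\in\R^N$, $r>0$ and $Q\in SO(N)$, the families
\[
\big\{X(v+rQt,u)-X(v,u)\big\}_{t,u}\quad\mbox{and}\quad\big\{r^{H(u)}X(t,u)\big\}_{t,u}
\]
have the same finite dimensional distributions. For $N=1$, $Q$ is the identity.

\item (A2) $\inf_{u\in U}\psi(X(\ee,u))>0$.

\item (A3) $\sup_{t\in T}\E|Z(t)|^\eta<\infty$ for some $\eta\in(0,1]$, and there is $H>0$ with the following property. For all integers $k,K,M\ge2$ there are $C,r_0>0$ such that
\[
\Big|\E\exp\Big(i\sum_{j=1}^k\xi_j\cdot Z(t_j)\Big)\Big|\le C\big(1+r^H\max_j|\xi_j|\big)^{-M}
\]
whenever $r\le r_0$, the $t_j\in T$ satisfy $r/K\le|t_i-t_j|\le r$ for $i\ne j$, and the $\xi_j\in\R^d$ have sum zero.

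\item (A4) Almost surely, $|Z(t)-Z(s)|\le C_{H'}|t-s|^{H'}$ on $T$ for every $H'<H$.

\item (A5) There are a locally H\"older continuous function $h:U\to(0,1)$ and non-zero processes $Y'_u$ such that, whenever $u_n\to u\in U$ and $r_n\to0^+$,
\[
\big\{r_n^{-h(u_n)}\big(Y(u_n+r_nt)-Y(u_n)\big)\big\}_{t\in\R}\longrightarrow Y'_u
\]
in finite dimensional distributions.
\end{itemize}

\end{document}
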